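\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ov}{\overline}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf The Brauer--Manin obstruction does not suffice\\[1mm] for Calabi--Yau threefolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $k$ be a number field with algebraic closure $\ov k$ and ring of ad\`eles $\A_k$. For a smooth, projective, geometrically integral $k$-variety $X$ we write $\ov X=X\times_k\ov k$ and $\Br(X)=H^2(X,\mathbf G_m)$, and we denote by $\Br_0(X)$ the subgroup of classes coming from $\Br(k)$. The {\it Brauer--Manin set} is
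$$X(\A_k)^{\Br}=\Bigl\{(P_v)\in X(\A_k)\ :\ \sum_v\inv_v\alpha(P_v)=0\ \text{ for all }\alpha\in\Br(X)\Bigr\}.$$
It contains $X(k)$ [M]. A basic problem is to determine the classes of varieties for which $X(\A_k)^{\Br}\neq\emptyset$ implies $X(k)\neq\emptyset$.

Among surfaces of Kodaira dimension zero the expected answer depends on whether the canonical class is trivial. The implication holds for torsors under abelian varieties with finite Tate--Shafarevich group [M], and Skorobogatov conjectured that it holds for K3 surfaces [Sk2]. It fails for bielliptic surfaces, by Skorobogatov's example [Sk1]. It also fails for Enriques surfaces. This was proved over $\Q$ by Balestrieri, Berg, Manes, Park and Viray [BBMPV], who completed work of V\'arilly-Alvarado and Viray [VV]; the analogue for weak approximation is due to Harari and Skorobogatov [HS].

In higher dimension there are counterexamples of Poonen [P] and Smeets [Sm], but their canonical class is not trivial. By a {\it Calabi--Yau threefold} we mean a threefold $X$ with $K_X=0$ and $H^1(X,\OO_X)=H^2(X,\OO_X)=0$. Hashimoto, Honigs, Lamarche and Vogt [HHLV] found such threefolds on which a transcendental Brauer class obstructs weak approximation. As far as we know, it has remained open whether the Brauer group accounts for every failure of the Hasse principle on Calabi--Yau threefolds.

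We show that it does not. {\it Over every number field $k$ there is a Calabi--Yau threefold $X$, with geometric fundamental group $\Z/2$, such that $X(k)=\emptyset$ and $X(\A_k)^{\Br}\neq\emptyset$.} The result is unconditional, and over $\Q$ we give an example that can be checked by hand. The fundamental group is essential to the proof, and we do not settle the question for simply connected Calabi--Yau threefolds.

The universal covering $Y$ of $X$ is a fibre product of two rational surfaces fibred in curves of genus one. These threefolds were introduced by Schoen [Sch], and their free quotients were classified by Bouchard and Donagi [BD]. As in [Sk1] and [HS], the obstruction comes from a Brauer class on the covering which does not come from $X$. We arrange that each of the two surfaces has a pair of fibres whose components are conjugate over the same quadratic field. A quaternion algebra built from one fibre of each pair is unramified on $Y$, and is not invariant under the covering involution. Since we can determine all the invariant classes, we never have to compute $\Br(X)$. In particular we avoid its transcendental part, which was the main difficulty in [BBMPV].

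Section 2 describes the threefolds and the example over $\Q$. Arbitrary number fields are treated in Section 3. In Section 4 we show, by a different argument, that in large dimension a variety with trivial canonical class can violate the Hasse principle even when its Brauer group consists of constants.

\section{A counterexample over the rationals}

Let $e\in k^*$ be a non-square, and put $K=k(\sqrt e)$ and $g(x)=x^2-e$. Let $b,c\in k^*$ with $c^2\neq1$, and let $f_1,f_2\in k[x]$ be even polynomials of degree 4. We define $S_1$ and $S_2$ to be the double coverings of $\PP^1\times\PP^1$, branched in curves of bidegree $(2,4)$, with affine equations
\begin{equation}
\begin{aligned}
S_1:\quad y_1^2&=(t^2-1)f_1(x_1)+e\,b^2t^2g(x_1)^2,\\
S_2:\quad y_2^2&=(t^2-c^2)f_2(x_2)+e\,b^2g(x_2)^2.
\end{aligned}
\end{equation}
At $t=\infty$ or $x_i=\infty$ the coordinate $y_i$ is understood to be divided by $t$ or by $x_i^2$, respectively. The right hand sides can also be written as $h_1t^2-f_1$ and $f_2t^2-h_2$, where
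$$h_1=f_1+eb^2g^2,\qquad h_2=c^2f_2-eb^2g^2.$$
Let $\pi_i:S_i\to\PP^1$ be the projection to the $t$-line. We always assume the following.

\begin{itemize}
\item[(A)] The polynomials $f_1,h_1,f_2,h_2$ have degree 4 and are irreducible over $K$.
\item[(B)] The intersection of their four splitting fields over $K$ is $K$.
\item[(C)] There is no point of $\PP^1(\ov k)$ over which both $\pi_1$ and $\pi_2$ have a singular fibre.
\end{itemize}

A common root of $f_i$ and $h_i$ would be a root of $g$, so (A) implies that $f_ih_i$ is separable. Hence $S_i$ is smooth, and its projection to the $x_i$-line is a conic bundle. In particular $\ov S_i$ is rational. The degenerate conics lie over the roots $\xi$ of $f_ih_i$. By (2.1), each is a pair of lines defined over $K(\xi)$ and conjugate over $k(\xi)$. Each of these lines is a section of $\pi_i$. If $F_i$ is the class of a fibre of $\pi_i$, then $K_{S_i}=-F_i$, and the smooth fibres have genus one.

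Let $Y=S_1\times_{\PP^1}S_2$. By (C) it is a smooth projective threefold. It is a divisor of class $F_1+F_2$ on $S_1\times S_2$, so $K_Y=0$. Consider the involution
$$\iota(t,x_1,y_1,x_2,y_2)=(-t,-x_1,-y_1,-x_2,y_2).$$
At a fixed point we would have $t,x_1,x_2\in\{0,\infty\}$, with $y_1=0$ if $t=0$, and $y_2=0$ if $t=\infty$. This is impossible, because the leading and constant coefficients of $f_1$ and $f_2$ are non-zero. Thus $X=Y/\iota$ is smooth and projective, and the quotient map $\varphi:Y\to X$ is \'etale. For $d\in k^*/k^{*2}$ let $Y^d$ be the twist obtained by multiplying $t,x_1,y_1,x_2$ by $\sqrt d$. Every $k$-point of $X$ lifts to a $k$-point of some $Y^d$.

We shall use the quaternion algebras
$$\alpha=\Bigl(e,\frac{t-c}{t-1}\Bigr),\qquad \beta_1=(e,t^2-1),\qquad \beta_2=(e,t^2-c^2).$$
They can only ramify along components of the fibres $t=\pm1,\pm c$. By (2.1), $e$ is a square in the function field of each such component. Hence $\alpha,\beta_1,\beta_2\in\Br(Y)$.

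All our quartics will have the form $ag(x)^2+mx^2$. Such a quartic has a multiple root on $\PP^1$ if and only if
\begin{equation}
am(m-4ea)=0.
\end{equation}
Otherwise each root $\xi$ satisfies $(\xi-e/\xi)^2=-m/a$ and $(\xi+e/\xi)^2=4e-m/a$. So the splitting field over $K$ is
\begin{equation}
K(\xi)=K\bigl(\sqrt{-m/a},\ \sqrt{4e-m/a}\,\bigr).
\end{equation}

Our example over $\Q$ has $e=-1$, $b=1$, $c=3$, and is given by
\begin{equation}
\begin{aligned}
y_1^2&=(1-t^2)(x_1^4+8x_1^2+1)-t^2(x_1^2+1)^2,\\
y_2^2&=(9-t^2)(x_2^4+12x_2^2+1)-(x_2^2+1)^2.
\end{aligned}
\end{equation}
The values of $m/a$ for $f_1,h_1,f_2,h_2$ are $6,\,3,\,10,\,45/4$. The fields (2.3) are therefore
$$K(\sqrt6,\sqrt{10}),\quad K(\sqrt3,\sqrt7),\quad K(\sqrt{10},\sqrt{14}),\quad K(\sqrt5,\sqrt{61}),$$
which gives (A) and (B). By (2.2), the singular fibres of $\pi_1$ lie over $t^2=1,\,1/2,\,5/7$, and those of $\pi_2$ over $t^2=9,\,8,\,61/7$. This gives (C).

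\stm{Theorem 1}{Let $Y$ be the threefold over $\Q$ defined by {\rm(2.4)}, and let $X=Y/\iota$.

{\rm(a)} The set $X(\Q)$ is empty.

{\rm(b)} $X$ is a Calabi--Yau threefold, and $\pi_1(X(\C))=\Z/2$.

{\rm(c)} The set $Y(\A_\Q)$ is not empty, and $\varphi$ maps it into $X(\A_\Q)^{\Br}$.}

The lemmas in the proof are stated for the general equations (2.1), since they will be used again in Section 3.

\medskip
\pf (a) We first restrict the possible twists, by a valuation argument of the kind used in [CSS].

\stm{Lemma 1}{Let $v$ be a finite place at which $e,b,c,f_1,f_2$ are integral and the leading and constant coefficients of $f_1,f_2$ are units. If $Y^d(k_v)\neq\emptyset$, then $v(d)$ is even.}

\pf Suppose that $v(d)$ is odd, and let $L=k_v(\sqrt d)$. No element of $\sqrt d\,k_v$ is a unit of $L$. A $k_v$-point of $Y^d$ is a point $P\in Y(L)$ whose conjugate is $\iota(P)$. Thus every $\iota$-anti-invariant function regular at $P$ takes its value in $\sqrt d\,k_v$.

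On each of the three projective lines choose the coordinate, $t$ or $1/t$, $x_i$ or $1/x_i$, which is integral at $P$. These coordinates are anti-invariant, so their values lie in the maximal ideal of $L$. If the first coordinate is $t$, then $y_1$ (or $y_1/x_1^2$) is anti-invariant, and by (2.1) its square is a unit. If it is $1/t$, the same is true of $y_2/t$ (or $y_2/tx_2^2$). Both cases are impossible. QED

\stm{Lemma 2}{The classes $\alpha,\beta_1,\beta_2$ vanish on $Y(k_v)$ if $e$ is a square in $k_v$. They also vanish if $v$ is a finite place at which $2,e,b$ are units and $c,f_1,f_2$ are integral.}

\pf The first assertion is clear. In the second we may assume that $e$ is not a square modulo $v$, so that $g$ has no zero on the projective line over the residue field. If $t\equiv\pm1$, then the first equation (2.1) says that $e$ times a non-zero square is a square modulo $v$. If $t\equiv\pm c$, the second equation says the same. So neither congruence holds at a point of $Y(k_v)$. The four numbers $t\pm1$, $t\pm c$ then have the same valuation, and the symbols vanish. QED

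\medskip
In our example Lemma 1 applies at every prime, so only $d=1$ and $d=-1$ need be considered.

Write $t=T/T_0$ and $x_1=U/U_0$, where $(T,T_0)$ and $(U,U_0)$ are primitive pairs in $\Z_2$. The first equation of $Y^{-1}$ is
$$-y_1^2=(T_0^2+T^2)(U^4-8U^2U_0^2+U_0^4)+T^2(U^2-U_0^2)^2.$$
If $UU_0$ is even, then $y_1^2\equiv-T_0^2-2T^2$, which is $2,5,6$ or $7$ modulo 8. If $UU_0$ is odd, then $y_1^2\equiv6(T_0^2+T^2)$ modulo 16, which is either $2$ modulo 4 or $12$ modulo 16. Hence $Y^{-1}(\Q_2)=\emptyset$.

Next, every point of $Y(\Q_2)$ has $t\in2\Z_2$. Indeed, if $t$ is a unit, the first equation (2.4) gives $y_1^2\equiv-1$ modulo 8 when $UU_0$ is even, and $y_1^2\equiv-4$ modulo 16 when $UU_0$ is odd. If $T_0$ is even, write $x_2=V/V_0$ with $(V,V_0)$ primitive. The second equation then gives $y_2^2\equiv-(V^4+V_0^4)$, which is $2$ or $3$ modulo 4.

For $t\in2\Z_2$ the numbers $(t-3)/(t-1)$, $t^2-1$ and $t^2-9$ are all congruent to $-1$ modulo 4. At a real point the first equation (2.4) forces $|t|<1$. Together with Lemma 2 this shows that the local invariants of our three classes are constant, with the following values:
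\begin{equation}
\begin{array}{c|ccc}
&\alpha&\beta_1&\beta_2\\ \hline
v=2&1/2&1/2&1/2\\
v=\infty&0&1/2&1/2\\
v\text{ odd}&0&0&0
\end{array}
\end{equation}
The invariants of $\alpha$ add up to $1/2$. Therefore $Y(\Q)=\emptyset$, and (a) follows.

\medskip
(b) The first two assertions of the next lemma are known ([Sch], see also [BD], \S1.2). We give a proof because we also need the third.

\stm{Lemma 3}{For any embedding $\ov k\subset\C$ the manifold $Y(\C)$ is simply connected. There is an exact sequence of Galois modules
\begin{equation}
0\to\Z\to\Pic(\ov S_1)\oplus\Pic(\ov S_2)\to\Pic(\ov Y)\to0,
\end{equation}
in which $1\mapsto(F_1,-F_2)$. Finally, $\Br(\ov Y)=0$.}

\pf We work with complex points and integral homology. By (C) we can write $\PP^1$ as a union of closed discs $D_1,D_2$ meeting in a circle $\gamma$, with the critical values of $\pi_i$ in the interior of $D_i$. Let $N_i=\pi_i^{-1}(D_i)$. Over the other disc, $S_i$ is the product of that disc with a 2-torus $E_i$.

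The group $\pi_1(S_i)$ is trivial, and is the quotient of $\pi_1(N_i)$ by the normal subgroup generated by $\gamma\times\{\rm pt\}$. This loop is homotopic to the boundary of the part of a section of $\pi_i$ lying over $D_i$. Hence $N_i$ is simply connected. We have
$$Y=(N_1\times E_2)\cup(E_1\times N_2),$$
and the two pieces meet in $\gamma\times E_1\times E_2$. The fundamental group of each piece comes from the intersection and dies in the other piece. By van Kampen's theorem $\pi_1(Y)=1$.

Now consider the Mayer--Vietoris sequence of this decomposition. The sum of the second homology groups of the pieces is
$$H_2(N_1)\oplus H_2(E_2)\oplus H_2(E_1)\oplus H_2(N_2).$$
We divide it by the image of $H_2(\gamma\times E_1\times E_2)$. The classes $[E_1]$ and $[E_2]$ eliminate the two middle summands, and $H_1(E_1)\otimes H_1(E_2)$ maps to zero. What remains is the sum of the two groups $H_2(N_i)/(\gamma\times H_1(E_i))$. The exact sequence of the pair $(S_i,N_i)$ identifies the $i$-th of these with $F_i^\perp\subset H_2(S_i)$. In degree one, the kernel of the map from the intersection to the pieces is $\Z\gamma$, and $\gamma$ is the boundary of a section $\sigma$ of $Y\to\PP^1$. Thus
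$$H_2(Y)=F_1^\perp\oplus F_2^\perp\oplus\Z\sigma.$$
It follows that the two projections give an exact sequence of free abelian groups
$$0\to H_2(Y)\to H_2(S_1)\oplus H_2(S_2)\to\Z\to0,$$
whose last map is $(z_1,z_2)\mapsto z_1\cdot F_1-z_2\cdot F_2$.

Since $Y$ is simply connected, $H^1(Y,\OO_Y)=0$. Since $K_Y=0$, Serre duality gives $H^2(Y,\OO_Y)=0$. So $\Pic=H^2(\,\cdot\,,\Z)$ for $Y$, as for $S_1$ and $S_2$, and the dual of the last sequence is (2.6). The vanishing of $H^2(Y,\OO_Y)$ also implies that $\Br(\ov Y)$ is isomorphic to the torsion subgroup of $H^3(Y,\Z)$ ([G], III, \S8). This is the torsion subgroup of $H_2(Y)$, which is zero. QED

\stm{Corollary}{$X$ is a Calabi--Yau threefold, and $\pi_1(X(\C))=\Z/2$.}

\pf The groups $H^i(X,\OO_X)$ are contained in $H^i(Y,\OO_Y)$, so they vanish for $i=1,2$. As $\chi(\OO_X)=\chi(\OO_Y)/2=0$, there is a non-zero regular 3-form on $X$. It has no zeros, because its inverse image on $Y$ has none. The last assertion holds because $Y(\C)$ is simply connected. QED

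\medskip
(c) The main point is the following lemma.

\stm{Lemma 4}{The group $\Br(Y)/\Br_0(Y)$ has order $8$ and is generated by $\alpha,\beta_1,\beta_2$. Its $\iota$-invariant subgroup is generated by $\beta_1,\beta_2$. Consequently
$$\varphi^*\Br(X)\subset\Br_0(Y)+\langle\beta_1,\beta_2\rangle.$$}

\pf The geometric Brauer groups of $S_1$, $S_2$ and $Y$ vanish, and $H^3(k,\ov k^*)=0$. For each of these varieties $V$, the Hochschild--Serre spectral sequence therefore gives a functorial isomorphism $\Br(V)/\Br_0(V)=H^1(k,\Pic(\ov V))$.

We recall the Brauer group of a conic bundle $S\to\PP^1$ ([CS], \S11.3). Suppose that the degenerate fibres lie over closed points $P_1,\dots,P_n$, $n\geq1$, and that the components of the $j$-th fibre are conjugate over a quadratic extension $k(P_j)(\sqrt{a_j})$. Then $\Br(S)/\Br_0(S)$ is the quotient by $(1,\dots,1)$ of the group of $(\epsilon_j)\in(\Z/2)^n$ for which $\prod N_{k(P_j)/k}(a_j)^{\epsilon_j}$ is a square. The vector $(\epsilon_j)$ corresponds to the inverse image of a class in $\Br(k(\PP^1))$ whose only residues are the $a_j^{\epsilon_j}$.

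For $S_i$, condition (A) gives $n=2$. Both points have degree 4, and $a_1=a_2=e$. Hence $\Br(S_i)/\Br_0(S_i)$ has order 2, with generator $(e,f_i(x_i))$. By (2.1), the functions $(t^2-1)f_1(x_1)$ and $(t^2-c^2)f_2(x_2)$ are norms from $K(S_1)$ and $K(S_2)$. So this generator is $\beta_i$.

Since $H^1(k,\Z)=0$, the sequence (2.6) yields an exact sequence
$$0\to(\Z/2)\beta_1\oplus(\Z/2)\beta_2\to\Br(Y)/\Br_0(Y)\to H^2(k,\Z)\to\bigoplus_iH^2(k,\Pic(\ov S_i)).$$
Let $\chi\in H^2(k,\Z)=H^1(k,\Q/\Z)$ lie in the kernel of the last map, and let $\xi$ be a root of $f_ih_i$. Over $K(\xi)$ the map $\pi_i$ has a section, and intersection with this section splits the inclusion $\Z F_i\subset\Pic(\ov S_i)$. So $\chi$ vanishes over $K(\xi)$. By (B) it vanishes over $K$. This leaves at most two possibilities for $\chi$, and hence $\Br(Y)/\Br_0(Y)$ has order at most 8.

The involution fixes $\beta_1$ and $\beta_2$, whereas
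$$\iota^*\alpha=\Bigl(e,\frac{t+c}{t+1}\Bigr)=\alpha+\beta_1+\beta_2.$$
We have just seen that $\beta_1+\beta_2\notin\Br_0(Y)$. Thus no element of the coset $\alpha+\langle\beta_1,\beta_2\rangle$ is invariant modulo $\Br_0(Y)$. In particular this coset differs from $\langle\beta_1,\beta_2\rangle$, and the two together make up the whole group. The last assertion follows from $\varphi\iota=\varphi$. QED

\medskip
By (2.5), every adelic point of $Y$ is orthogonal to $\beta_1$ and $\beta_2$. By Lemma 4 and the reciprocity law it is orthogonal to $\varphi^*\Br(X)$. Its image therefore lies in $X(\A_\Q)^{\Br}$.

It remains to find local points. Setting $x_1=x_2=\infty$ in (2.4) we obtain the curve of genus one
$$y_1^2=1-2t^2,\qquad y_2^2=8-t^2.$$
It has good reduction, and hence a $\Q_p$-point, for every $p>5$. The other places are covered by the following points:
$$\begin{array}{c|ccc|cc}
&t&x_1&x_2&y_1^2&y_2^2\\ \hline
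\R&0&\infty&\infty&1&8\\
\Q_2&2&\infty&\infty&-7&4\\
\Q_3&\infty&0&1&-2&-14\\
\Q_5&2&1&\infty&-46&4
\end{array}$$
This finishes the proof of Theorem 1. QED

\section{Arbitrary number fields}

The example above relies on the real place and on congruences at 2. In general we use the parameter $b$ to confine $t$ to a neighbourhood of $0$ at one place, and to a neighbourhood of $\infty$ at the other places that matter. The non-trivial twists are removed one at a time, at auxiliary primes.

\stm{Theorem 2}{Over every number field $k$ there is a Calabi--Yau threefold $X$ with geometric fundamental group $\Z/2$ such that $X(k)=\emptyset$ and $X(\A_k)^{\Br}\neq\emptyset$.}

\pf There are three steps. We choose (1) the constants $e,c,b$ and (2) the polynomials $f_1,f_2$, and then (3) we examine the local points of $Y$ and of its twists.

\medskip
(1) Choose $\rho\in k$ such that $1-\rho$ has valuation 1 at some odd place, and put $e=1-\rho^2$. Then $\rho\neq0$, and neither $e$ nor $-e$ is a square. By Chebotarev's theorem there is a finite place $v_0$ at which $2e$ is a unit, $-1$ is a square, and $e$ is not a square. Let $w$ be a finite place at which $e$ is a square.

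Let $T$ be a finite set of places containing $v_0$, $w$, the archimedean places, and all places at which one of $2,e,\rho$ is not a unit. Let $\OO_T$ be the ring of $T$-integers. Let $T'$ be the set of places of $T$, other than $v_0$, at which $e$ is not a square.

The group $\Sigma$ of classes in $k^*/k^{*2}$ with even valuation outside $T$ is finite. Choose a finite set of places $Q$, disjoint from $T$, such that each non-trivial $d\in\Sigma$ is a non-square at some place of $Q$. By strong approximation we find $c\in\OO_T$ with
$$v_0(c)=1,\qquad c\equiv1\ \bmod q\quad(q\in Q).$$
For $v\in T'$ let $U_v\subset\PP^1(k_v)$ be an open neighbourhood of $\infty$ on which $1\pm1/t$ and $1\pm c/t$ are non-zero squares. Let $U_{v_0}$ be an open neighbourhood of $0$ on which $1\pm t$ and $1\pm t/c$ are non-zero squares.

By Dirichlet's unit theorem there is $\varepsilon\in\OO_T^*$ with $|\varepsilon|_v>1$ for all $v\in T\setminus\{w\}$. Then $|\varepsilon|_w<1$. Put
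$$b=\varepsilon^N,\quad\lambda_1=\rho^2+eb^2,\quad\lambda_2=c^2-eb^2,\quad a_1(t)=\lambda_1t^2-\rho^2,\quad a_2(t)=t^2-\lambda_2.$$
For $N$ large and sufficiently divisible the following hold.
\begin{itemize}
\item[(i)] We have $b\equiv1$ modulo every $q\in Q$.
\item[(ii)] For $v\in T'$ the function $a_2(t)$ takes only non-square values on $\PP^1(k_v)\setminus U_v$. The function $a_1(t)/t^2$ takes only non-square values on $\PP^1(k_{v_0})\setminus U_{v_0}$.
\item[(iii)] The number $\lambda_1$ is a non-zero square in $k_w$.
\item[(iv)] We have $\lambda_2\neq0$, and the sets $\{1,\rho^2/\lambda_1\}$ and $\{c^2,\lambda_2\}$ are disjoint.
\end{itemize}
Indeed, after division by $b^2$ the functions in (ii) tend to $e$, uniformly on the compact sets in question. At $w$ the number $\lambda_1$ tends to $\rho^2$. Condition (iv) excludes only finitely many values of $b$.

\medskip
(2) We take $f_1=\rho^2g^2+m_1x^2$ and $f_2=g^2+m_2x^2$, with $m_1,m_2\in\OO_T$ to be chosen. Then $h_1=\lambda_1g^2+m_1x^2$ and $h_2=\lambda_2g^2+c^2m_2x^2$, and (2.1) becomes
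\begin{equation}
\begin{aligned}
y_1^2&=a_1(t)g(x_1)^2+m_1(t^2-1)x_1^2,\\
y_2^2&=a_2(t)g(x_2)^2+m_2(t^2-c^2)x_2^2.
\end{aligned}
\end{equation}
The locus $x_1=x_2=\infty$ is the curve $E$ given by $y_1^2=a_1(t)$, $y_2^2=a_2(t)$. It does not depend on $m_1,m_2$, and by (iv) it is a smooth curve of genus one. Let $R$ be the finite set of places $v\notin T$ with $E(k_v)=\emptyset$. For $q\in Q$ we have
\begin{equation}
\lambda_1\equiv1,\qquad\lambda_2\equiv\rho^2\ \bmod q.
\end{equation}
Taking $t=\infty$ we see that $E$ has points at the places of $Q$, and by (iii) also at $w$. In particular $R\cap Q=\emptyset$.

We impose the following conditions.
\begin{itemize}
\item[(v)] For $v\in(T\cup R)\setminus\{v_0,w\}$, the number $\lambda_1g(1)^2+m_1$ is a non-zero square in $k_v$. The number $-\lambda_2g(1)^2-c^2m_2$ is a non-zero square in $k_{v_0}$.
\item[(vi)] For $v\in T'$, the number $m_2$ is so small in $k_v$ that $\pi_2(S_2(k_v))\subset U_v$. The number $m_1$ is so small in $k_{v_0}$ that $\pi_1(S_1(k_{v_0}))\subset U_{v_0}$.
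\item[(vii)] Both $m_1$ and $m_2$ have valuation 1 at every $q\in Q$.
\end{itemize}
Condition (vi) can be met because of (ii) and (3.1): the function $x/g(x)$ is bounded on $\PP^1(k_v)$ when $e$ is not a square in $k_v$. At any given place, (v) and (vi) concern different variables. At the places of $R$, condition (v) has integral solutions.

One more condition will ensure (A), (B) and (C). Each of the triples $(0,4e\rho^2,4e\lambda_1)$ and $(0,4e,4e\lambda_2/c^2)$ consists of distinct numbers. Choose six places outside $T\cup Q\cup R$, with residue fields of more than three elements, at which $c$ and the differences within each triple are units.
\begin{itemize}
\item[(viii)] For $j=1,\dots,6$, the $j$-th of the numbers
$$m_1,\quad m_1-4e\rho^2,\quad m_1-4e\lambda_1,\quad m_2,\quad m_2-4e,\quad m_2-4e\lambda_2/c^2$$
has valuation 1 at the $j$-th of these places, and is a unit at the other five.
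\end{itemize}
Conditions (v)--(viii) hold on non-empty open sets at finitely many places. They are compatible with integrality outside $T$, and none is imposed at $w$. By strong approximation they are satisfied by some $m_1,m_2\in\OO_T$.

The six places are unramified in $K$. So (2.3) and (viii) show that each of $f_1,h_1,f_2,h_2$ has a root of degree 4 over $K$. They also show that the splitting fields of $f_1$ and $f_2$ generate an extension of $K$ of degree 16. This proves (A) and (B). By (2.2), the singular fibres of $\pi_1$ and of $\pi_2$ lie over
$$t^2=1,\ \ \frac{\rho^2}{\lambda_1},\ \ \frac{m_1-4e\rho^2}{m_1-4e\lambda_1}\qquad\text{and}\qquad t^2=c^2,\ \ \lambda_2,\ \ \frac{c^2m_2-4e\lambda_2}{m_2-4e},$$
respectively. By (viii), the third entry of each list is a non-unit at a place where all entries of the other list are units. Together with (iv) this proves (C). Thus the Corollary and Lemmas 1--4 apply.

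\medskip
(3) The threefold $Y$ has points everywhere locally. At the places of $(T\cup R)\setminus\{v_0,w\}$, condition (v) gives a point with $(t,x_1,x_2)=(\infty,1,\infty)$. At $v_0$ it gives a point with $(t,x_1,x_2)=(0,\infty,1)$, since $-\rho^2$ is a square there. At all other places $E$ has a point.

By Lemma 2, the classes $\alpha,\beta_1,\beta_2$ vanish on $Y(k_v)$ unless $v\in T'\cup\{v_0\}$. For $v\in T'$ they vanish by (vi) and the choice of $U_v$. On $Y(k_{v_0})$ they take the constant values $(e,c)$, $(e,-1)$, $(e,-1)$, whose invariants are $1/2$, $0$, $0$. Hence $Y(k)=\emptyset$, and Lemma 4 shows that
$$\emptyset\neq\varphi(Y(\A_k))\subset X(\A_k)^{\Br}.$$

By Lemma 1 it only remains to prove that $Y^d(k)=\emptyset$ for each non-trivial $d\in\Sigma$. Take $q\in Q$ at which $d$ is not a square, and represent $d$ by a unit at $q$. In homogeneous coordinates the equations of $Y^d$ are
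\begin{align*}
dy_1^2&=(\lambda_1dT^2-\rho^2T_0^2)(dU^2-eU_0^2)^2+m_1d\,(dT^2-T_0^2)U^2U_0^2,\\
y_2^2&=(dT^2-\lambda_2T_0^2)(dV^2-eV_0^2)^2+m_2d\,(dT^2-c^2T_0^2)V^2V_0^2.
\end{align*}
Suppose that they have a solution over $k_q$, with the pairs $(T,T_0)$, $(U,U_0)$, $(V,V_0)$ primitive. Since $d$ is not a square modulo $q$, the numbers $dT^2-T_0^2$, $dT^2-c^2T_0^2$ and $\delta=dT^2-\rho^2T_0^2$ are units.

If $dU^2-eU_0^2$ were not a unit, then $U$ and $U_0$ would both be units. By (vii) the right hand side of the first equation would then have valuation 1, which is impossible. For the same reason $dV^2-eV_0^2$ is a unit. Now reduce modulo $q$ and use (3.2). The first equation says that $d\delta$ is a square, and the second says that $\delta$ is a square. This contradicts the choice of $q$. QED

\section{A counterexample with trivial Brauer group}

The threefolds above have torsion in their geometric Picard group. If we allow products of Calabi--Yau threefolds as universal coverings, we can remove this torsion together with all non-constant Brauer classes. The obstruction then comes from a non-abelian fundamental group, as in Harari's work on weak approximation [H]. The free actions are obtained by the Godeaux--Serre construction [Se].

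\stm{Proposition}{Over every number field $k$ there is a smooth, projective, geometrically integral variety $X$ with the following properties.

{\rm(a)} We have $K_X=0$ and $H^1(X,\OO_X)=H^2(X,\OO_X)=0$. The geometric fundamental group of $X$ is ${\rm SL}_2(\F_5)$.

{\rm(b)} The group $\Pic(\ov X)$ is torsion-free, and $\Br(X)=\Br_0(X)$.

{\rm(c)} We have $X(\A_k)\neq\emptyset$ and $X(k)=\emptyset$.}

\pf Let $\Gamma={\rm SL}_2(\F_5)$. This group is perfect and has trivial Schur multiplier. For each $\ell=2,3,5$ its subgroups of order $\ell$ are conjugate; fix one of them, $H_\ell$. The group $H_2$ is the centre.

Let $(\ell,r)$ be one of $(2,4)$, $(3,2)$, $(5,1)$. Let $H_\ell$ act on $\PP^{\ell r-1}$ by permuting the coordinates in $r$ cycles. Over $\ov k$ the fixed locus is a union of linear spaces of dimension $r-1$. The invariant forms of degree $\ell$ have no common zero, since they include the $\ell$-th powers of the linear eigenforms. Hence $r$ general invariant forms of degree $\ell$ define a smooth threefold $W_\ell$, with trivial canonical class, on which $H_\ell$ acts freely. We can arrange that $W_\ell(k)\neq\emptyset$. Indeed, the pairs consisting of a point and an $r$-tuple of invariant forms vanishing at it make up a vector bundle over $\PP^{\ell r-1}$. This bundle has dense $k$-points and maps onto the space of $r$-tuples.

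For a variety $W$ with an action of $H_\ell$, let $I(W)$ be the variety of $H_\ell$-equivariant maps $\Gamma\to W$. It is a product of $[\Gamma:H_\ell]$ copies of $W$, and $\Gamma$ acts on it by right translation. An element of order $\ell$ is conjugate to an element of $H_\ell$, so it has no fixed point on $I(W_\ell)$. Thus $\Gamma$ acts freely on
$$M=I(W_2)\times I(W_3)\times I(W_5),$$
and $M(k)\neq\emptyset$.

Choose a finite set of places $T$ such that $M$ extends to a smooth projective $\OO_T$-scheme with a free action of $\Gamma$. By Hermite's theorem there are only finitely many $\Gamma$-torsors over $\OO_T$. Let $q\notin T$ be an odd place at which they are all trivial. We take $q$ of norm so large that, by the Weil bounds and Hensel's lemma, every unramified twist of $M$ by $\Gamma$ over $k_q$ has a point. Let $u\in k$ be a unit at $q$ which is not a square there.

Let $W\subset\PP^7$ be the intersection of four quadrics $\sum_{j=1}^8\mathbf a_jz_j^2=0$, where $\mathbf a_j\in k^4$. We require that any four of the $\mathbf a_j$ be linearly independent, so that $W$ is smooth. We also require that the equations reduce modulo $q$ to
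$$z_j^2=uz_{j+4}^2\qquad(j=1,\dots,4).$$
Then $W(k_q)=\emptyset$. We can ensure that $W(k_v)\neq\emptyset$ for all $v\neq q$, as follows. Choose $\mathbf a_1,\dots,\mathbf a_7$ first. The smooth surface $z_8=0$ has points at all but finitely many places. At the exceptional places other than $q$, take $\mathbf a_8$ close to $-(\mathbf a_1+\dots+\mathbf a_7)$, using weak approximation. Then $W$ has a local point near $(1:\dots:1)$.

Let $H_2$ act on $W$ by changing the signs of $z_5,\dots,z_8$, and put
$$Z=M\times I(W),\qquad X=Z/\Gamma.$$
The action on $Z$ is free, and $Z$ is a product of smooth three-dimensional complete intersections with trivial canonical class. By the Lefschetz theorem and the K\"unneth formula, $Z(\C)$ is simply connected, $H^3(Z(\C),\Z)$ is torsion-free, and the hyperplane classes of the factors form a basis of $H^2(Z(\C),\Z)$. So $H^1(Z,\OO_Z)=H^2(Z,\OO_Z)=0$ and $\Br(\ov Z)=0$. Moreover $\Pic(\ov Z)$ is a permutation $\Gamma$-module with trivial Galois action.

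The groups $H^1(\Gamma,\ov k^*)$, $H^2(\Gamma,\ov k^*)$ and $H^1(\Gamma,\Pic(\ov Z))$ all vanish. The Hochschild--Serre spectral sequence of $\ov Z\to\ov X$ therefore gives
$$\Pic(\ov X)=\Pic(\ov Z)^\Gamma,\qquad\Br(\ov X)=0.$$
In particular $K_X=0$ and $H^1(k,\Pic(\ov X))=0$. This proves (a) and (b).

For $v\neq q$ the variety $Z$, and hence $X$, has a $k_v$-point. At $q$, twist $Z$ by the class of $u$ in $H^1(k_q,H_2)$. The twist of $M$ has a point by the choice of $q$. Since $H_2$ is central, the twist of $I(W)$ is a product of copies of the twist of $W$. The latter reduces to $z_j^2=u^2z_{j+4}^2$, which has a smooth point over the residue field. Thus $X(k_q)\neq\emptyset$.

Finally, suppose that $P\in X(k)$. The fibre of $Z\to X$ over $P$ is isomorphic to the fibre of $M\to M/\Gamma$ over the image of $P$. By properness it extends to a $\Gamma$-torsor over $\OO_T$, and so it is trivial over $k_q$. Hence $Z(k_q)\neq\emptyset$, which contradicts $W(k_q)=\emptyset$. This proves (c). QED

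\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[BBMPV] F. Balestrieri, J. Berg, M. Manes, J. Park and B. Viray. {\it Insufficiency of the Brauer--Manin obstruction for Enriques surfaces.} In: Directions in Number Theory, Springer (2016); arXiv:1501.04974.

[BD] V. Bouchard and R. Donagi. {\it On a class of non-simply connected Calabi--Yau threefolds.} Commun. Number Theory Phys. {\bf 2} (2008) 1--61.

[CS] J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov. {\it The Brauer--Grothendieck Group.} Springer (2021).

[CSS] J.-L. Colliot-Th\'el\`ene, A. N. Skorobogatov and P. Swinnerton-Dyer. {\it Double fibres and double covers: paucity of rational points.} Acta Arith. {\bf 79} (1997) 113--135.

[G] A. Grothendieck. {\it Le groupe de Brauer I, II, III.} In: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland (1968) 46--188.

[H] D. Harari. {\it Weak approximation and non-abelian fundamental groups.} Ann. Sci. \'Ecole Norm. Sup. {\bf 33} (2000) 467--484.

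[HS] D. Harari and A. N. Skorobogatov. {\it Non-abelian descent and the arithmetic of Enriques surfaces.} Int. Math. Res. Not. (2005) 3203--3228.

[HHLV] S. Hashimoto, K. Honigs, A. Lamarche and I. Vogt. {\it A transcendental Brauer--Manin obstruction to weak approximation on a Calabi--Yau threefold.} Res. Number Theory {\bf 8} (2022); arXiv:2009.05862.

[M] Yu. I. Manin. {\it Le groupe de Brauer--Grothendieck en g\'eom\'etrie diophantienne.} Actes Congr\`es Int. Math. Nice 1970, tome 1, Gauthier-Villars (1971) 401--411.

[P] B. Poonen. {\it Insufficiency of the Brauer--Manin obstruction applied to \'etale covers.} Ann. of Math. {\bf 171} (2010) 2157--2169.

[Sch] C. Schoen. {\it On fiber products of rational elliptic surfaces with section.} Math. Z. {\bf 197} (1988) 177--199.

[Se] J.-P. Serre. {\it Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$.} Symposium internacional de topolog\'\i a algebraica, Mexico (1958) 24--53.

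[Sk1] A. N. Skorobogatov. {\it Beyond the Manin obstruction.} Invent. Math. {\bf 135} (1999) 399--424.

[Sk2] A. N. Skorobogatov. {\it Diagonal quartic surfaces.} Oberwolfach Report 33/2009.

[Sm] A. Smeets. {\it Insufficiency of the \'etale Brauer--Manin obstruction: towards a simply connected example.} Amer. J. Math. {\bf 139} (2017) 417--431.

[VV] A. V\'arilly-Alvarado and B. Viray. {\it Failure of the Hasse principle for Enriques surfaces.} Adv. Math. {\bf 226} (2011) 4884--4901.

\endgroup
\end{document}
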